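\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[compress]{cite}
\allowdisplaybreaks
\newcommand{\Md}{\dot{M}}

\title{\bf Galactic wormholes in collisionless halos:\\ Critical flux, stability, and echoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wormholes at galactic centers have been modelled with halos of zero radial pressure, whose leading effect on the echoes is a small redshift. A halo of collisionless particles also streams through the throat, where it is strongly blueshifted. We include these streams together with their full gravitational field. If they carry a flux $\Md$ in each direction, a static throat of any shape, supported by matter of non-negative energy density, must have $\max|g_{tt}|\geq 4G\Md/c^{3}$. The constant is sharp. We construct exact galactic Damour-Solodukhin and braneworld geometries for general halo profiles and distribution functions, and obtain their echo delay uniformly up to the critical flux. Besides the redshift, the delay contains a term governed by the ratio of $\Md$ to $|g_{tt}|$ at the throat. This term does not depend on the compactness of the halo, and it diverges at the critical flux for the Damour-Solodukhin wormhole. That wormhole remains mode stable under scalar perturbations, but the streams make its modes longer lived. Finally, for any static spherical object of non-negative mass that returns the infalling particles, we determine to leading order the longest possible travel time between the photon sphere and the surface.
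\end{abstract}

\section{Introduction}\label{sec-1}

Whether the dark objects at the centers of galaxies have horizons is a question for observation. A horizonless object with a photon sphere first rings down like a black hole, and reveals itself later through echoes \cite{Cardoso:2016,Cardoso:2019}. Wormholes produce echoes without any reflecting wall, because a wave that passes the throat is returned by the potential barrier of the other universe. Two standard examples are the Damour-Solodukhin wormhole \cite{Damour} and the braneworld wormhole \cite{Dadhich,Kar}. In each, the lapse at the throat is set by a small parameter, $\lambda$ or $\chi$, and the echo delay grows as the logarithm of its inverse \cite{Bueno,BSC}.

Such an object would be surrounded by dark matter. Biswas, Singha and Chakraborty \cite{BSC} placed both wormholes in a Hernquist halo of mass $M$ and size $a$. Following \cite{Cardoso:2022}, they modelled the halo as an Einstein cluster, a collection of particles on circular orbits. They found that it shrinks the region where the null energy condition fails, and lengthens the echo delay by a fraction of order $M/a$. Their numerical spectra showed slightly faster damping for the Damour-Solodukhin wormhole and slightly slower damping for the braneworld one. Later work parametrized the galactic wormhole metric \cite{Biswas:2026} and treated reflecting objects in halos and spikes \cite{Chakravarti}, again with zero radial pressure. For an extended halo of this kind the leading effect is a constant redshift, which can be absorbed into the central mass \cite{Pezzella,Fier}.

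An Einstein cluster leaves out the particles of low angular momentum. Around a black hole this is reasonable, since they are swallowed. A wormhole swallows nothing: the particles that enter are replaced by others coming from the far side. The throat therefore carries two opposite streams, whose energy density is amplified by $1/|g_{tt}|$. This factor is enormous precisely when the wormhole is a good black hole mimicker.

The danger of blueshifted matter has long been recognized. It can destroy white holes and wormholes \cite{Eardley,Redmount}, and it is the reason the wormholes of \cite{Maldacena} must be shielded from ambient radiation. Energy accumulated from waves or accretion can collapse an ultracompact object \cite{Chen,Addazi}. It is also known that static radiation atmospheres \cite{Zurek,tHooft} and crossing null streams \cite{Date,Gergely} avoid forming a horizon and run into negative mass instead. Accretion onto the Damour-Solodukhin wormhole has been studied for a test fluid \cite{Alencar}. To our knowledge, the self-gravity of a stationary halo with no net accretion has not been included in the theory of galactic wormholes.

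Here we include it. The main result is Eq.~\eqref{main}, which extends the throat lengths of \cite{BSC} to general collisionless halos. It contains a new term that can exceed the redshift correction by many orders of magnitude. It is accompanied by a sharp limit on the redshift of the throat, Eq.~\eqref{bound}, and by a sharp limit on the delay for objects of arbitrary composition, Eq.~\eqref{depth}.

The plan is as follows. Section~\ref{sec-2} describes the halo, proves the redshift bound and constructs the geometries. Section~\ref{sec-3} treats the echo delay and the scalar quasi-normal modes. Section~\ref{sec-4} gives estimates for the Galactic center and states the limitations. The longer estimates are proved in the appendices.

\emph{Notations and Conventions:} We use $G=c=1$, signature $(-,+,+,+)$ and $G_{\mu\nu}=8\pi T_{\mu\nu}$. A prime on a function of $r$ means $d/dr$. The labels (w) and (g) refer to the wormhole matter and the galactic matter. The latter consists of streams (s) and a cluster (c).

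\section{Geometry of wormholes in a collisionless halo}\label{sec-2}

As in \cite{BSC}, the source is $T^{\rm(w)}_{\mu\nu}+T^{\rm(g)}_{\mu\nu}$, and the two parts interact only through gravity. Except in Section~\ref{sec-2.2}, the metric is
\begin{equation}\label{metric}
ds^{2}=-f(r)\,dt^{2}+\frac{dr^{2}}{h(r)}+r^{2}d\Omega_{2}^{2}~,\qquad h=1-\frac{2m(r)}{r}~.
\end{equation}
A wormhole consists of two copies of $r\geq r_{0}$, joined where $h(r_{0})=0$. The tortoise coordinate obeys $dr_{*}=dr/\sqrt{fh}$. The temporal and radial Einstein equations are
\begin{equation}\label{einstein}
(rh)'=1-8\pi r^{2}\rho~,\qquad h\left(1+\frac{rf'}{f}\right)=1+8\pi r^{2}p_{r}~.
\end{equation}

\subsection{The halo and its flux through the throat}\label{sec-2.1}

Collisionless matter is described by a mass distribution function $\mathcal{F}\geq0$ that is constant along geodesics \cite{Andreasson}. We take it to be invariant under rotations and time reversal. An orbit is labelled by its energy $\varepsilon$ and angular momentum $j$ per unit mass. A static observer measures the specific energy $E=\varepsilon/\sqrt{f}$ and the radial speed $v$, where
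\begin{equation}\label{speed}
v^{2}=1-\frac{V_{j}(r)}{\varepsilon^{2}}~,\qquad V_{j}=f\left(1+\frac{j^{2}}{r^{2}}\right).
\end{equation}
Summed over both radial directions, the momentum volume element is $d^{3}p=4\pi j\,dj\,d\varepsilon/(r^{2}\sqrt{f}\,v)$.

We call the particles whose orbits meet the throat the \emph{streams}. On these orbits define
\begin{equation}
d\mu=8\pi^{2}\varepsilon\,\mathcal{F}\,j\,dj\,d\varepsilon~,\qquad \Md=\int d\mu~.
\end{equation}
Then $\Md$ is the Killing energy that crosses the throat in each direction per unit $t$. The orbits that reach radius $r$ form the set $D(r)=\{\varepsilon^{2}>\max_{[r_{0},r]}V_{j}\}$. Integrating $\mathcal{F}E$ and $\mathcal{F}Ev^{2}$ over momenta gives
\begin{equation}\label{streams}
8\pi r^{2}\rho^{\rm(s)}=\frac{4}{f}\int_{D(r)}\frac{d\mu}{v}~,\qquad
8\pi r^{2}p_{r}^{\rm(s)}=\frac{4}{f}\int_{D(r)}v\,d\mu~.
\end{equation}
Similarly, $8\pi r^{2}p_{\perp}^{\rm(s)}=2r^{-2}\int_{D(r)}j^{2}d\mu/(\varepsilon^{2}v)$. We assume that $\mathcal{F}$ is bounded, with compact support in $\varepsilon<1$. The streams then have finite extent, and their stress tensor is continuous because $1/v$ is uniformly integrable. It obeys all the standard energy conditions.

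Streams are present whenever the halo extends inside the photon sphere. For the metrics considered below, $f$ and $f/r^{2}$ both increase on $r_{0}<r<r_{\rm ph}$. Hence $V_{j}$ increases there, and every particle in this region passes through the throat. An Einstein cluster can be continued into this region only formally, since its squared orbital speed $rf'/2f$ would exceed unity.

\subsection{A bound on the redshift of the throat}\label{sec-2.2}

This subsection needs no spatial symmetry. Consider a static spacetime with $g_{tt}=-f$. Let its throat $\Sigma$ be a closed, connected, orientable, two-sided, stable minimal surface in a static slice. The slice has scalar curvature $16\pi\rho$. Stability under a uniform normal displacement, with the Gauss equation, gives $\int_{\Sigma}8\pi\rho\,dA\leq\int_{\Sigma}K_{\Sigma}\,dA$, where $K_{\Sigma}$ is the Gaussian curvature. The Gauss-Bonnet theorem then yields the known inequality \cite{Hochberg}
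\begin{equation}\label{HV}
\int_{\Sigma}\rho\,dA\leq\frac{1}{2}~.
\end{equation}
Let $v_{n}$ be the normal velocity of a halo particle. The power carried through $\Sigma$ in the two directions together is
\begin{equation}
2\Md=\int_{\Sigma}f\int\mathcal{F}E\,|v_{n}|\,d^{3}p\;dA\;\leq\;f_{\max}\int_{\Sigma}\rho^{\rm(g)}dA~,\qquad f_{\max}\equiv\max_{\Sigma}f~.
\end{equation}
Combining the two inequalities gives $\int_{\Sigma}\rho^{\rm(w)}dA\leq\frac12-2\Md/f_{\max}$. In particular,
\begin{equation}\label{bound}
\boxed{\;f_{\max}\geq4\Md\qquad\text{whenever}\qquad\int_{\Sigma}\rho^{\rm(w)}dA\geq0~.\;}
\end{equation}
The pressures of the wormhole matter are arbitrary, so no amount of tension evades this bound. It is a redshifted form of the maximum power $c^{5}/4G$ discussed by Gibbons \cite{Gibbons}. The isolated Damour-Solodukhin and braneworld geometries both have $\rho^{\rm(w)}=0$.

\subsection{Galactic Damour-Solodukhin and braneworld wormholes}\label{sec-2.3}

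\subsubsection{Geometry}

The stress tensor \eqref{streams} depends on $f$ but not on $h$. The same holds for the particles that miss the throat. The problem with $\rho^{\rm(w)}=0$ can therefore be solved by quadratures. Choose $f>0$, a throat radius $r_{0}$, and a halo in this lapse. Then Eq.~\eqref{einstein} gives
\begin{equation}\label{solution}
h=\frac{1}{r}\int_{r_{0}}^{r}\left[1-8\pi s^{2}\rho^{\rm(g)}(s)\right]ds~,\qquad
8\pi r^{2}p_{r}^{\rm(w)}=h\left(1+\frac{rf'}{f}\right)-1-8\pi r^{2}p_{r}^{\rm(g)}~.
\end{equation}
The angular Einstein equation fixes $p_{\perp}^{\rm(w)}$, and $T^{\rm(w)}_{\mu\nu}$ is conserved by the Bianchi identity. Every solution of the form \eqref{metric} with $\rho^{\rm(w)}=0$ arises in this way. The galactic Damour-Solodukhin metric of \cite{BSC} is one with $\mu=0$.

We model the rest of the galaxy by an Einstein cluster with a smooth density $\rho^{\rm(c)}\geq0$ and mass function $m_{\rm c}(r)$. It has compact support outside the photon sphere, where circular orbits are timelike. The profile is otherwise free: it may be a truncated Hernquist or NFW profile, or a spike. A black hole of mass $M_{1}$ inside this cluster has
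\begin{equation}\label{BH}
h_{\rm B}=1-\frac{2(M_{1}+m_{\rm c})}{r}~,\qquad f_{\rm B}=e^{\gamma(r)}\left(1-\frac{2M_{1}}{r}\right).
\end{equation}
Here $\gamma$ is determined by $h_{\rm B}(1+rf_{\rm B}'/f_{\rm B})=1$ and $\gamma(\infty)=0$. Inside the inner edge of the cluster it equals a constant $\gamma_{0}\leq0$, of order $M/a$.

For the wormholes we keep the lapses of \cite{BSC}, namely the isolated ones multiplied by $e^{\gamma}$. Both can be written as
\begin{equation}\label{lapse}
f=\frac{e^{\gamma}\,\delta}{k^{2}}\,U(Y)~,\qquad Y=\frac{y}{\delta}~,\qquad y=1-\frac{r_{0}}{r}~,
\end{equation}
with the following data.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|c|}
\hline
 & $r_{0}$ & $\delta$ & $k$ & $U(Y)$\\ \hline
Damour-Solodukhin & $2M_{1}(1+\lambda^{2})$ & $\lambda^{2}$ & $\sqrt{1+\lambda^{2}}$ & $1+Y$\\ \hline
Braneworld & $2M_{1}$ & $\chi^{2}$ & $1+\chi$ & $(1+\sqrt{Y})^{2}$\\ \hline
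\end{tabular}
\end{center}

In the Damour-Solodukhin case $f=f_{\rm B}$. The photon sphere, the innermost stable circular orbit and the shadow are therefore exactly those of the galactic black hole. Writing $m_{\rm s}=\int_{r_{0}}^{r}4\pi s^{2}\rho^{\rm(s)}ds$, Eq.~\eqref{solution} becomes
\begin{equation}\label{DS}
h=h_{\rm B}-\frac{2(\lambda^{2}M_{1}+m_{\rm s})}{r}~,\qquad
p_{r}^{\rm(w)}=-\frac{\lambda^{2}M_{1}+m_{\rm s}}{4\pi r^{3}h_{\rm B}}-p_{r}^{\rm(s)}~.
\end{equation}

We regard the braneworld metric as a solution of effective Einstein equations with $\rho^{\rm(w)}=0$, and do not solve for the radion. As for the isolated metric, joining two copies leaves a kink in $f$. This is a shell with surface pressure and no surface energy.

\subsubsection{Properties}\label{sec-2.3.2}

From now on $\delta$ is small, and $r_{1}=5M_{1}/2$ is a reference radius inside the photon sphere. We make two assumptions about the halo.
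\begin{enumerate}
\item[(a)] The streams come from the galaxy: each of their orbits reaches $r_{\rm ph}$.
\item[(b)] The halo is dilute away from the throat: $8\pi r^{2}\rho^{\rm(g)}<1$ for $r\geq r_{1}$.
\end{enumerate}
The strength of the streams is measured by
\begin{equation}\label{qdef}
q\equiv8\pi r_{0}^{2}\,\rho^{\rm(s)}(r_{0})~.
\end{equation}

Assumption (a) says that $\varepsilon^{2}\geq V_{j}(r_{\rm ph})$. For $r_{0}\leq r\leq r_{1}$, Eq.~\eqref{speed} then gives
\begin{equation}
1-v^{2}\leq\frac{f(r)\,r_{\rm ph}^{2}}{f(r_{\rm ph})\,r^{2}}~,\qquad
0\leq v(r_{0})^{2}-v(r)^{2}\leq\frac{r_{\rm ph}^{2}}{r_{0}^{2}}\,\frac{f(r)-f(r_{0})}{f(r_{\rm ph})}=O\big(\delta(U-1)\big)~.
\end{equation}
The first bound is $O(\delta)$ at the throat and increases with $r$. At $r_{1}$ it tends to $108/125$ as $\delta\to0$, so $v$ stays away from zero. Equation~\eqref{streams} now yields
\begin{equation}\label{qflux}
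q=\frac{4\Md}{f(r_{0})}\big[1+O(\delta)\big]~,\qquad
8\pi r^{2}\rho^{\rm(s)}=\frac{q}{U}\big[1+O\big(\delta(U-1)\big)\big]~.
\end{equation}
For $q<1$ we have $1-1/U\leq1-q/U$, and hence
\begin{equation}\label{key}
(rh)'=\left(1-\frac{q}{U}\right)\big[1+O(q\delta)\big]~,\qquad r_{0}\leq r\leq r_{1}~.
\end{equation}
The constants in these estimates do not depend on the halo.

If $q<1$, Eq.~\eqref{key} and assumption (b) show that $h>0$ for all $r>r_{0}$. Moreover $r_{0}h'(r_{0})=1-q$. Thus \emph{the wormhole exists, with a throat satisfying the flare-out condition $h'(r_{0})>0$ \cite{Morris}, if and only if $q<1$.} The critical flux is
\begin{equation}\label{critical}
\Md_{\rm crit}=\frac{e^{\gamma_{0}}\,\delta}{4k^{2}}\big[1+O(\delta)\big]~.
\end{equation}
The Damour-Solodukhin metric is smooth across its throat. Fix the shape of $\mu$ and scale its amplitude. The stream density outside $r_{1}$ is then $O(\delta)$, so (b) holds for a dilute cluster. Taking $q\to1$ and $\delta\to0$ gives $f(r_{0})/4\Md\to1$. The constant in Eq.~\eqref{bound} is therefore sharp.

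We turn to the energy conditions. A halo can restore the null energy condition at large radii \cite{BSC}, but it always increases the demand on the wormhole matter. Let $n^{\mu}$ be the tangent to a radial light ray of unit energy, with affine parameter $\zeta$. The Raychaudhuri equation is $d^{2}r/d\zeta^{2}=-4\pi rT_{\mu\nu}n^{\mu}n^{\nu}$, and $dr/d\zeta$ runs from $0$ at the throat to $1$ at infinity. Using $v+1/v\geq2$, we obtain
\begin{equation}
-4\pi\int_{0}^{\infty} r\,T^{\rm(w)}_{\mu\nu}n^{\mu}n^{\nu}d\zeta
=1+4\pi\int r\big(\rho^{\rm(g)}+p_{r}^{\rm(g)}\big)dr_{*}
\geq1+4\Md\int_{r_{0}}^{r_{1}}\frac{dr}{rf\sqrt{fh}}~.
\end{equation}
For an isolated wormhole the left side equals $1$.

\section{Echoes and stability under scalar perturbation}\label{sec-3}

A massless test field $\phi(r)Y_{lm}e^{-i\omega t}$ satisfies
\begin{equation}\label{wave}
\frac{d}{dr_{*}}\left(r^{2}\frac{d\phi}{dr_{*}}\right)+\left[\omega^{2}r^{2}-l(l+1)f\right]\phi=0~.
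\end{equation}
We set $r_{*}=0$ at the throat. Inside the cluster, the black hole \eqref{BH} has the tortoise coordinate
\begin{equation}
\xi_{\rm B}=e^{-\gamma_{0}/2}\left[r+2M_{1}\ln\left(\frac{r}{2M_{1}}-1\right)\right].
\end{equation}
Following \cite{Bueno,BSC}, we define the throat length through the offset between the two coordinates, $L=2[r_{*}(r_{1})-\xi_{\rm B}(r_{1})]$. The delay between successive echoes is $\Delta t=2L$. For the isolated wormholes one has, up to terms that vanish with $\delta$ \cite{BSC},
\begin{equation}
L_{\rm iso}=4M_{1}\left[\ln\frac{4}{\lambda^{2}}-1\right]\qquad\text{and}\qquad
L_{\rm iso}=4M_{1}\left[\ln\frac{1}{\chi^{2}}-1\right].
\end{equation}

\subsection{Throat length and echo delay}\label{sec-3.1}

Without streams, $L=e^{-\gamma_{0}/2}L_{\rm iso}$ exactly. This is the redshift effect. With streams, we integrate Eq.~\eqref{key} and insert the result into $r_{*}$. Appendix~\ref{app-A} proves that
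\begin{equation}\label{main}
\boxed{\;L=e^{-\gamma_{0}/2}\Big\{L_{\rm iso}+2kr_{0}\,F(q)\big[1+O(\delta\ln^{2}\delta)\big]\Big\}~,\;}
\end{equation}
where
\begin{equation}\label{F}
F(q)=\int_{0}^{\infty}\frac{dY}{\sqrt{YU(Y)}}\left[\frac{1}{\sqrt{1-q\,g(Y)}}-1\right],\qquad
g(Y)=\frac{1}{Y}\int_{0}^{Y}\frac{dZ}{U(Z)}~.
\end{equation}
\emph{The error is uniform over all $0\leq q<1$ and all halos satisfying (a) and (b).} The galaxy thus enters only through two numbers, $\gamma_{0}$ and $q$.

The function $F$ is increasing and convex, with $F(0)=0$. Its limiting forms are derived in Appendix~\ref{app-B}:
\begin{align}
\text{Damour-Solodukhin:}&\quad F'(0)=\ln4~, & F(q)&=\sqrt{2}\,\ln\frac{1}{1-q}+O(1)\quad(q\to1)~,\label{FDS}\\
\text{Braneworld:}&\quad F'(0)=4-\frac{\pi^{2}}{3}~, & F(q)&\leq\ln16~.\label{Fb}
\end{align}
For small $q$, the streams add approximately $(32\ln4)\,M_{1}\Md/\lambda^{2}$ to the Damour-Solodukhin delay in a weak galactic potential. The flux is amplified by $1/\lambda^{2}$, whereas the redshift term grows only as $\ln(1/\lambda)$. At the critical flux the delay diverges.

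The braneworld wormhole behaves differently. Equations~\eqref{critical}, \eqref{main} and \eqref{Fb} show that its delay has a ceiling set by the galaxy. For small $\chi$,
\begin{equation}\label{ceiling}
\Delta t\leq8M_{1}e^{-\gamma_{0}/2}\left[\ln\frac{4}{\Md}-1+o(1)\right].
\end{equation}

The extra delay is not an artifact of keeping the lapse fixed. Consider any spherical wormhole with the same $r_{0}$, with $\rho^{\rm(w)}\geq0$ and arbitrary pressures, whose $|g_{tt}|$ does not exceed \eqref{lapse} on $[r_{0},r_{1}]$. Let a flux $\Md$ traverse this shell, and suppose that $\bar q=4\Md/f(r_{0})<1$. Since $v\leq1$, Eq.~\eqref{streams} gives $(rh)'\leq1-\bar q/U$. Reducing $f$ or $h$ can only increase $r_{*}$. The right side of Eq.~\eqref{main}, evaluated at $\bar q$, is therefore a lower bound on $L$ for this whole class.

\subsection{Ringdown spectrum of the galactic Damour-Solodukhin wormhole}\label{sec-3.2}

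There are no growing scalar modes. An outgoing solution with ${\rm Im}\,\omega>0$ decays at both ends. Multiplying Eq.~\eqref{wave} by $\bar\phi$ and integrating would then give $\omega^{2}\geq0$, a contradiction.

To find the damped modes, fix the cluster, the shape of $\mu$ and the multipole $l$. Let $\lambda\to0$ with $q\leq q_{*}<1$. On the black hole \eqref{BH}, the solution that is outgoing at infinity behaves near the horizon as $r\phi\sim c_{+}e^{i\omega\xi_{\rm B}}+c_{-}e^{-i\omega\xi_{\rm B}}$. Put $\mathcal{R}=c_{-}/c_{+}$ and $\theta=\arg\mathcal{R}$. Flux conservation gives $|\mathcal{R}|<1$ for real $\omega\neq0$.

Let $I\subset(0,\infty)$ be a compact interval on which $\mathcal{R}\neq0$, and fix $b>\max_{I}\big|\ln|\mathcal{R}|\big|$. Appendix~\ref{app-C} shows that the even and odd modes with ${\rm Re}\,\omega\in I$ and $|{\rm Im}\,\omega|\leq b/L$ are the solutions of
\begin{equation}\label{QNM}
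\mathcal{R}(\omega)\,e^{i\omega L}=\pm1+O\big(\lambda\ln(1/\lambda)\big)~.
\end{equation}
This is the transfer matrix condition of \cite{Bueno}, now with the streams included and the error controlled. The modes are simple, and their spacing is $\pi/L$ to leading order.

Write $\omega=\omega_{R}+i\omega_{I}$. Taking the modulus of Eq.~\eqref{QNM} and expanding about the real axis gives $\omega_{I}(L+d\theta/d\omega)=\ln|\mathcal{R}(\omega_{R})|+O(L^{-2})$. The lifetime of a mode is therefore
\begin{equation}\label{life}
\tau\equiv-\frac{1}{\omega_{I}}=\frac{L+d\theta/d\omega}{\big|\ln|\mathcal{R}(\omega_{R})|\big|}+O(L^{-1})~.
\end{equation}
Neither $\mathcal{R}$ nor $\theta$ depends on the streams. By Eq.~\eqref{main}, at a given frequency the streams increase the lifetime by
\begin{equation}
\frac{4M_{1}e^{-\gamma_{0}/2}\,F(q)}{\big|\ln|\mathcal{R}(\omega_{R})|\big|}+o(1)~.
\end{equation}
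They slow the damping, which is opposite to the trend reported in \cite{BSC} for a halo without streams.

\subsection{The longest echo delay of a generic compact object}\label{sec-3.3}

Equation~\eqref{bound} does not constrain thin-shell wormholes, whose surface energy is negative. A different argument covers these, and any other static spherical object that returns the particles reaching it.

Let the object occupy $r<r_{\rm s}$. Suppose that the exterior has $f,h>0$, is asymptotically flat and obeys the null energy condition. Suppose also that the shell $r_{\rm s}\leq r\leq r_{1}$ contains only streams, which traverse all of it. We assume nothing about the interior except that $m(r_{\rm s})\geq0$.

Set $K=4\Md$, $A=8\pi r^{2}f\rho$ and $B=8\pi r^{2}fp_{r}$. In the shell, Eq.~\eqref{streams} gives $0<B\leq K$ and $A+B\geq2K$. For $w=\sqrt{h/f}$, the Einstein equations become
\begin{equation}\label{wf}
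rhf'=f(1-h)+B~,\qquad r(\ln w)'=-\frac{A+B}{2fh}~.
\end{equation}
The second equation holds throughout the exterior. Since $w(\infty)=1$, it implies $w(r_{1})\geq1$. In the shell $m\geq0$, so $h\leq1$ and $f'>0$. Dividing the two equations gives
\begin{equation}
\frac{d\ln w}{df}=-\frac{A+B}{2f\,[f(1-h)+B]}\leq-\frac{K}{f(f+K)}=\frac{d}{df}\ln\left(1+\frac{K}{f}\right).
\end{equation}
Integrating inward from $r_{1}$, we find throughout the shell
\begin{equation}\label{gap}
1\geq\sqrt{h}\geq\frac{\sqrt{f}+K/\sqrt{f}}{1+K/f(r_{1})}~.
\end{equation}
Up to the factor $1+O(\Md)$, the surface must therefore satisfy
\begin{equation}\label{surface}
1-\frac{2m(r_{\rm s})}{r_{\rm s}}\geq16\Md~,\qquad\sqrt{f(r_{\rm s})}\geq4\Md~.
\end{equation}
This is a quantitative version, for massive particles, of the horizon avoidance found in \cite{Zurek,tHooft,Date,Gergely}.

The second inequality limits the depth of the cavity. Give $f$ and $h$ at $r_{1}$ the black hole values \eqref{BH}. Fix the shape of $\mu$, with $v(r_{1})$ bounded away from zero, and let $\Md\to0$. Appendix~\ref{app-D} proves that
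\begin{equation}\label{depth}
\boxed{\;\max_{m(r_{\rm s})\geq0}\big[r_{*}(r_{1})-r_{*}(r_{\rm s})\big]=\big[4M_{1}e^{-\gamma_{0}/2}+o(1)\big]\ln\frac{1}{\Md}~.\;}
\end{equation}
To leading order, the echo delay is thus at most $8M_{1}e^{-\gamma_{0}/2}\ln(1/\Md)$ for a reflecting surface, and twice this for a symmetric thin-shell wormhole. Both values are attained by placing the surface or the shell where $m=0$. For an object transparent to waves, the time spent in the interior must be added.

\section{Discussion}\label{sec-4}

A halo acts on a wormhole in two ways. Its potential redshifts all frequencies by a common factor, which can be absorbed into the mass. Its flux through the throat changes the geometry by a relative amount $q\simeq4\Md/f(r_{0})$, however diffuse the galaxy may be. The second effect lengthens the throat, slows the ringdown and increases the demand for exotic matter. It also limits the redshift that the throat can have.

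An order-of-magnitude estimate shows its size. For an isotropic ambient distribution of density $\rho_{\infty}$ and speed $v_{\infty}\ll1$, the flux is the usual collisionless capture rate $\Md\simeq16\pi M_{1}^{2}\rho_{\infty}\langle1/v_{\infty}\rangle$ \cite{Rioseco}. Take $M_{1}=4\times10^{6}M_{\odot}$ and $v_{\infty}\simeq200\,{\rm km/s}$. Even the density of the solar neighborhood, $0.4\,{\rm GeV/cm^{3}}$, gives $\Md\sim10^{-24}$.

Equation~\eqref{bound} then requires $\lambda,\chi\gtrsim2\times10^{-12}$. Planck-scale throats have $\delta\sim10^{-45}$ or $10^{-90}$, according to whether the Planck length is an areal or a proper distance. In such a halo they are excluded, unless the supporting matter has a very large negative energy density. For $M/a\sim10^{-6}$, the new term in Eq.~\eqref{main} exceeds the redshift correction once $\lambda^{2}\lesssim10^{-19}$. The ceiling \eqref{ceiling} is about $2.4$ hours.

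Several limitations should be kept in mind. The solutions are static, so they do not say what happens when the critical flux is exceeded. Our stability result concerns a test scalar field; gravitational stability would require a dynamical model of the wormhole matter. The function $F$ belongs to the lapses \eqref{lapse}, although Eqs.~\eqref{bound}, \eqref{surface} and \eqref{depth} do not depend on that choice. Finally, one measured delay cannot separate $q$ from $\delta$. Its use is rather as a test: a delay longer than the limits above would exclude the corresponding class of objects, or bound the flux of dark matter that reaches them. Extending these limits to rotating objects is a natural next step.

\appendix

\section{Uniform estimate of the throat length}\label{app-A}

Let $\langle\cdot\rangle$ denote the average over $[r_{0},r]$ with respect to $dr$. The right side of Eq.~\eqref{key} is positive, so integration gives $h=y\,\langle1-q/U\rangle\,[1+O(q\delta)]$. With $dr=r_{0}\delta\,dY/(1-y)^{2}$ and $Y_{1}=y(r_{1})/\delta$, it follows that
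\begin{equation}\label{A1}
e^{\gamma_{0}/2}\,r_{*}(r_{1})=\big[1+O(q\delta)\big]\,kr_{0}\int_{0}^{Y_{1}}\frac{\langle1-q/U\rangle^{-1/2}\,dY}{(1-y)^{2}\sqrt{YU}}~.
\end{equation}
For $q=0$ this is the isolated value, which is $O(r_{0}\ln(1/\delta))$.

On the averaging interval, $dr/dY$ is constant up to a factor $1+O(y)$. Since $1/U$ and $1-q/U$ are both positive,
\begin{equation}
\langle1/U\rangle=g\,[1+O(y)]~,\qquad\langle1-q/U\rangle=(1-qg)\,[1+O(y)]~,
\end{equation}
uniformly in $q<1$. Apply the identity $z^{-1/2}-1=(1-z)/(z+\sqrt{z})$ to $z=\langle1-q/U\rangle$, for which $1-z=q\langle1/U\rangle$. This gives
\begin{equation}
\langle1-q/U\rangle^{-1/2}-1=\big[(1-qg)^{-1/2}-1\big]\,[1+O(y)]~.
\end{equation}
Let $J(Y)$ be the integrand of Eq.~\eqref{F}. The integral in Eq.~\eqref{A1} thus exceeds its value at $q=0$ by $\int_{0}^{Y_{1}}J\,[1+O(\delta Y)]\,dY$.

In both families $U\geq1+Y$. For $Y\geq1$ this implies $g\leq\ln(1+Y)/Y\leq\ln2$, and so $J=O(q\,Y^{-2}\ln(1+Y))$. Therefore
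\begin{equation}
\int_{0}^{1}\delta YJ\,dY\leq\delta F~,\qquad
\int_{1}^{Y_{1}}\delta YJ\,dY=O(q\delta\ln^{2}\delta)~,\qquad
\int_{Y_{1}}^{\infty}J\,dY=O\big(q\delta\ln(1/\delta)\big)~.
\end{equation}
In units of $r_{0}$, the prefactor in Eq.~\eqref{A1} contributes a further $O(q\delta\ln(1/\delta)+\delta F)$. By convexity $q\leq F(q)/F'(0)$, so every error is $O(F\delta\ln^{2}\delta)$. This proves Eq.~\eqref{main}.

\section{Properties of the function $F$}\label{app-B}

Since $0<g<1$, the binomial expansion of Eq.~\eqref{F} is a power series in $q$ with positive coefficients. Hence $F$ is increasing and convex, and $F'(0)=\frac12\int_{0}^{\infty}g\,dY/\sqrt{YU}$.

For the Damour-Solodukhin wormhole, $g=\ln(1+Y)/Y$. An integration by parts gives
\begin{equation}
F'(0)=\frac12\int_{0}^{\infty}\frac{\ln(1+Y)\,dY}{Y^{3/2}\sqrt{1+Y}}=\int_{0}^{\infty}\left[\frac{1}{\sqrt{Y(1+Y)}}-\frac{1}{1+Y}\right]dY=\ln4~.
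\end{equation}
For $Y\leq1$ and $q\geq1/2$ we have $1-qg=(1-q+qY/2)[1+O(Y)]$. The range $Y\geq1$ contributes a bounded amount to $F$. Thus $F=\int_{0}^{1}[Y(1-q+qY/2)]^{-1/2}dY+O(1)$, which gives Eq.~\eqref{FDS}.

For the braneworld wormhole put $Y=s^{2}$. Then $dY/\sqrt{YU}=2\,ds/(1+s)$ and $s^{2}g=2[\ln(1+s)-s/(1+s)]$. With $u=s/(1+s)$,
\begin{equation}
F'(0)=2\int_{0}^{1}\frac{1-u}{u^{2}}\big[-\ln(1-u)-u\big]du=\sum_{n\geq2}\frac{2}{n^{2}(n-1)}=4-\frac{\pi^{2}}{3}~.
\end{equation}
The functions $s^{2}g$ and $s^{2}/(1+s)$ vanish at $s=0$, and their derivatives are $2s/(1+s)^{2}$ and $(2s+s^{2})/(1+s)^{2}$. Hence $g\leq1/(1+s)$, and
\begin{equation}
F\leq2\int_{0}^{\infty}\left[\frac{1}{\sqrt{s(1+s)}}-\frac{1}{1+s}\right]ds=\ln16~.
\end{equation}

\section{The quasi-normal mode condition}\label{app-C}

Let $\xi=r_{*}-L/2$, so that $\xi(r_{1})=\xi_{\rm B}(r_{1})$. Define $C_{\pm}=\frac{r}{2}e^{\mp i\omega\xi}\big[\phi\pm(i\omega)^{-1}d\phi/dr_{*}\big]$. Equation~\eqref{wave} is equivalent to
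\begin{equation}\label{C1}
\frac{dC_{\pm}}{dr}=\frac{e^{\mp2i\omega\xi}}{r}\,C_{\mp}\pm\frac{l(l+1)}{2i\omega r^{2}}\sqrt{\frac{f}{h}}\,\big(C_{\pm}+e^{\mp2i\omega\xi}C_{\mp}\big)~.
\end{equation}
The black hole obeys the same system with $h_{\rm B}$ and $\xi_{\rm B}$, and there $C_{\pm}\to c_{\pm}$ at the horizon.

We take ${\rm Re}\,\omega$ in a neighborhood of $I$ and $|{\rm Im}\,\omega|\leq(b+1)/L$. The exponentials in Eq.~\eqref{C1} are then bounded on $r_{0}\leq r\leq r_{1}$. Put $\eta=\lambda^{2}\ln(1/\lambda)$. Equation~\eqref{qflux} gives $m_{\rm s}=O(\eta)$, so $h-h_{\rm B}=O(\eta/r)$ by Eq.~\eqref{DS}. We compare the two outgoing solutions in three regions.

\emph{The region $r\geq r_{1}$.} Beyond the halo, the radial equation has rational coefficients. Its outgoing solution, constructed in the standard way along a ray in the complex $r$ plane, is holomorphic in $\omega$ and in the mass parameter of $h$. Between $r_{1}$ and the edge of the halo, the equation is regular on a fixed interval. The values of $C_{\pm}$ at $r_{1}$ therefore differ by $O(\eta)$.

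\emph{The region $y\geq\lambda$, $r\leq r_{1}$.} Here $h/h_{\rm B}=1+O(\eta/y)$, so $\xi-\xi_{\rm B}=O(\int_{\lambda}\eta\,dy/y^{2})=O(\eta/\lambda)$. The coefficients of the two systems are bounded and differ by $O(\eta/\lambda)$. By Gr\"onwall's inequality, so do the solutions.

\emph{The region $y\leq\lambda$.} For the wormhole, Eq.~\eqref{key} gives $f/h=O\big((1+1/Y)/(1-q_{*})\big)$. The coefficients in Eq.~\eqref{C1} thus integrate to $O(\lambda)$. For the black hole they are bounded by a multiple of $(1-2M_{1}/r)^{-O(1/L)}$. Since $L$ is at least of order $\ln(1/\lambda)$, their integral down to the horizon is also $O(\lambda)$.

At the throat we therefore have $C_{\pm}=c_{\pm}+O(\eta/\lambda)$, holomorphically in $\omega$. There $\xi=-L/2$. Even modes satisfy $d\phi/dr_{*}=0$ and odd modes satisfy $\phi=0$, that is, $C_{-}e^{i\omega L}=\pm C_{+}$. This is Eq.~\eqref{QNM}.

Without the error term, the condition reads $\omega=[n\pi+i\ln\mathcal{R}(\omega)]/L$ with integer $n$. For large $L$ this is a contraction, so it has one simple root for each $n$ with $n\pi/L$ near $I$. Rouch\'e's theorem, on circles whose radius is a small multiple of $1/L$, transfers these roots to the exact condition.

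\section{The maximal depth of the cavity}\label{app-D}

Rescale $t$ so that $\gamma_{0}=0$. This multiplies $\Md$ by a constant and $r_{*}$ by $e^{\gamma_{0}/2}$. As long as $v>0$ on the support of $\mu$, Eqs.~\eqref{einstein} and \eqref{streams} form a regular system for $(f,h)$ wherever both are positive. We integrate it inward from $r_{1}$. Fix $R>2M_{1}$ close to $2M_{1}$. As $\Md\to0$, the solution converges on $[R,r_{1}]$ to the Schwarzschild solution.

The Komar mass and its derivative are
\begin{equation}\label{komar}
\mathcal{M}=\frac{r^{2}}{2}\frac{d\ln f}{dr_{*}}=\frac{r\,[f(1-h)+B]}{2\sqrt{fh}}~,\qquad
\frac{d\mathcal{M}}{dr_{*}}=4\pi r^{2}f\,(\rho+p_{r}+2p_{\perp})\in[0,A]~.
\end{equation}
The upper bound uses $p_{r}+2p_{\perp}\leq\rho$, which holds for particles. At $R$ we have $\mathcal{M}=M_{1}+o(1)$.

Continue inward from $R$ for as long as $h\leq1$ and $\mathcal{M}\geq M_{1}/2$. In this range $f$ decreases inward. If $R$ is close enough to $2M_{1}$, then $r\sqrt{fh}\leq R\sqrt{f(R)}<\mathcal{M}$, so $f/r^{2}$ also decreases inward. Hence $v$ increases inward on every orbit, and $A\leq A(R)=O(\Md)$. The tortoise distance $X$ below $R$ and the change in radius satisfy
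\begin{equation}\label{X}
X=\int\frac{r^{2}}{2\mathcal{M}}\,d\ln f~,\qquad
R-r=\int\sqrt{fh}\,dr_{*}\leq\frac{2R^{2}}{M_{1}}\sqrt{f(R)}~.
\end{equation}

By Eq.~\eqref{gap}, $\ln[f(R)/f]\leq2\ln(1/\Md)+O(1)$, so $X=O(\ln(1/\Md))$. The Komar mass then changes by $O(\Md\ln(1/\Md))$. It remains $M_{1}+o(1)$, and the condition $\mathcal{M}\geq M_{1}/2$ never fails. Equations~\eqref{gap} and \eqref{X} keep $f$, $h$ and $r$ away from zero. The solution therefore continues until $h=1$. Further inward $m<0$, so this point is the deepest admissible surface.

At $h=1$, Eq.~\eqref{komar} gives $\sqrt{f}=rB/2\mathcal{M}=O(\Md)$. Together with Eq.~\eqref{gap}, this shows that $\ln[f(R)/f]=2\ln(1/\Md)+O(1)$ there. Now let $\Md\to0$ and then $R\to2M_{1}$. In Eq.~\eqref{X}, $r^{2}/2\mathcal{M}$ tends uniformly to $2M_{1}$, so $X/\ln(1/\Md)\to4M_{1}$. The distance from $R$ to $r_{1}$ stays bounded in the first limit. Restoring $\gamma_{0}$ gives Eq.~\eqref{depth}.

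\end{document}
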